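\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\mA}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Refined Gross--Prasad conjecture without temperedness]
{On the refined Gross--Prasad conjecture for
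$(\mathrm{GSpin}(5),\mathrm{GSpin}(2))$ without temperedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Ichino--Ikeda type formula for Bessel periods on
$\mathrm{GSp}(4)$ and its isotropic inner forms, for every irreducible cuspidal
automorphic representation with a generic parameter. The representation is not
assumed to be tempered, its central character is arbitrary, and the torus may be
split or not. For tempered representations with trivial central character the
formula is due to Furusawa and Morimoto. As a corollary, their generalized
B\"ocherer formula holds in weight two without the Ramanujan conjecture.
\end{abstract}
\maketitle

\section{Introduction}

The model for the formulas relating periods of automorphic forms to central
$L$-values is Waldspurger's formula for toric periods \cite{Wa}. It allows any
central character and does not depend on the Ramanujan conjecture.
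Gross and Prasad \cite{GP} conjectured a generalization of the resulting
non-vanishing criterion to special orthogonal groups. Ichino and Ikeda \cite{II},
and Liu \cite{Liu} for Bessel periods, refined it to an exact formula. The
versions with a central character concern general spin groups; see Prasad and
Takloo-Bighash \cite{PT} for $\mathrm{GSpin}(5)=\mathrm{GSp}(4)$, and Emory
\cite{Em}.

For $(\SO(5),\SO(2))$, the formula was obtained for theta lifts from orthogonal
groups in four variables by Liu \cite{Liu} and Corbett \cite{Co}. Furusawa and
Morimoto \cite[Theorem~1.2]{FM} then proved it for all cuspidal representations
which are \emph{tempered} and have \emph{trivial central character}. Both
hypotheses are restrictive. For Maass forms, or for Siegel cusp forms of weight
two, the first is a case of the Ramanujan conjecture. The second can be arranged
by a twist only if the central character is a square. For general central
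characters, Yan \cite{Yan2} has recently proved non-vanishing results, without an
exact formula.

In this paper we remove both hypotheses.

\subsection{Notation}
Let $F$ be a number field, $\mA$ its ring of adeles, and $\psi$ a non-trivial
character of $\mA/F$. Put $[H]=H(F)\backslash H(\mA)$. Right translates of a
function $f$ are written $gf$, and similitudes are written $\lambda$. The
character of a quadratic \'etale algebra $E$ is $\chi_E$. When $E$ is split,
$L(1,\chi_E)$ means the residue of $\zeta_F$. We fix a unitary character $\omega$
of $\mA^\times/F^\times$.

\subsection{Measures}\label{ss:measures}
Adelic groups carry Tamagawa measures. The letter $S$ denotes a sufficiently
large finite set of places. On $H(F_S)$ we use the measure given by a gauge form
over $F$ and the self-dual measure of $F_S$. By the product formula, two given
gauge forms define the same measure for large $S$. The Tamagawa measure is
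$\Delta_H^{-1}$ times the product of this measure and the measure on $H(\mA^S)$
giving volume one to the integral points. Here $\Delta_H$ is the usual product of
partial $L$-values, and $\Delta_H=1$ for unipotent $H$.

\subsection{Bessel periods}
Let $D$ be a quaternion algebra over $F$, possibly split, and $D^-$ its subspace
of trace zero. Let $G=G_D$ be the similitude group of $W=D^2$ with the hermitian
form $\bar w_1w_2'+\bar w_2w_1'$. Let $G^1$ be the isometry group and $Z$ the
center. For split $D$ we have $G\simeq\mathrm{GSp}(4)$. The Siegel parabolic
subgroup $MN$ consists of the products of
\[
m(a,\lambda)=\begin{pmatrix}a&0\\0&\lambda\bar a^{-1}\end{pmatrix},\qquad
n(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix}\qquad(a\in D^\times,\ u\in D^-).
\]
Take an invertible $\xi\in D^-$ and put $E=F[\xi]$, which is a quadratic field or
$F\times F$. Let $\Lambda$ be a unitary character of $\mA_E^\times/E^\times$ with
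$\Lambda|_{\mA^\times}=\omega$. Put $T=\{\mathrm{diag}(t,t):t\in E^\times\}$,
$R=TN$, $\psi_\xi(n(u))=\psi(\tr\xi u)$ and $\chi(tn)=\Lambda(t)\psi_\xi(n)$. The
Bessel period of a cusp form $f$ with central character $\omega$ is
\[
B_{\xi,\Lambda}(f)=\int_{[Z\backslash R]}f(r)\chi(r)^{-1}\,dr.
\]
By the Skolem--Noether theorem, the $M$-conjugacy class of $(R,\chi)$ depends only
on the isomorphism class of $(E,\Lambda)$, globally and locally.

\begin{Definition}
A generic parameter is an isobaric sum $\Pi=\Pi_1\boxplus\dots\boxplus\Pi_\ell$ on
$\GL_4(\mA)$ of distinct unitary cuspidal representations such that each
$L^S(s,\Pi_i,\wedge^2\otimes\omega^{-1})$ has a pole at $s=1$. Thus $\ell$ is $1$
or $2$. An irreducible cuspidal representation $\pi$ of $G_D(\mA)$ with central
character $\omega$ has parameter $\Pi$ if its Satake parameters in
$\mathrm{GSp}_4(\mathbb C)\subset\GL_4(\mathbb C)$ are those of $\Pi$ at almost
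all places. We write $\cA_D(\Pi)$ for the sum of all such $\pi$.
\end{Definition}

Let $\Pi_E$ be the base change of $\Pi$. We put
\[
\Psi=\Pi_E\otimes\Lambda^{-1},\qquad
L(s,\pi,\Ad)=L(s,\Pi,\mathrm{Sym}^2\otimes\omega^{-1}).
\]
Thus $L(s,\Psi)=L(s,\pi\times\mathcal{AI}(\Lambda^{-1}))$.

\subsection{Refined Gross--Prasad conjecture}
Factor the Petersson product of $\pi$ on $[Z\backslash G]$ as
$\prod_v\langle\,,\rangle_v$, and the Tamagawa measure of $Z\backslash R$ as
$C_\xi\prod_vdr_v$. Let $N_\xi=\{n(u):\tr\xi u=0\}$. Following \cite{Liu}, consider
the function on $(N/N_\xi)(F_v)\simeq F_v$ given by
\begin{equation}\label{e:localint}
n\longmapsto\int_{(Z\backslash T)(F_v)}\int_{N_\xi(F_v)}
\langle\pi_v(nn't)f_v,f_v'\rangle_v\,\Lambda_v(t)^{-1}\,dn'\,dt .
\end{equation}
The local Bessel period $\alpha_v(f_v,f_v')$ is the value of its Fourier transform
at $\psi_\xi$. Put
\[
\alpha_v^\natural=
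\frac{L(1,\pi_v,\Ad)L(1,\chi_{E,v})}{\zeta_{F_v}(2)\zeta_{F_v}(4)L(1/2,\Psi_v)}\,\alpha_v .
\]

\begin{theorem}\label{t:main}
Let $\pi$ be an irreducible cuspidal automorphic representation of $G_D(\mA)$ with
central character $\omega$ and generic parameter
$\Pi=\Pi_1\boxplus\dots\boxplus\Pi_\ell$. Let $\xi$ and $\Lambda$ be as above.
\begin{enumerate}
\item At every place the integral \eqref{e:localint} converges absolutely, and its
Fourier transform is a smooth function near $\psi_\xi$. For unramified data
$\alpha_v^\natural=1$.
\item For decomposable $f,f'\in\pi$ we have
\[
B_{\xi,\Lambda}(f)\overline{B_{\xi,\Lambda}(f')}=
2^{-\ell}C_\xi\,
\frac{\zeta_F(2)\zeta_F(4)\,L\bigl(\frac12,\pi\times\mathcal{AI}(\Lambda^{-1})\bigr)}
{L(1,\pi,\Ad)\,L(1,\chi_E)}\prod_v\alpha_v^\natural(f_v,f_v'),
\]
where all $L$-functions are complete.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:gp}
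The period $B_{\xi,\Lambda}$ is non-zero on $\pi$ if and only if $L(1/2,\Psi)\ne0$
and $\alpha_v\not\equiv0$ for all $v$. If $E$ is a field and $L(1/2,\Psi)\neq0$,
there is exactly one pair $(D,\pi)$ with $E\subset D$ and $\pi\subset\cA_D(\Pi)$
for which the $(E,\Lambda)$-Bessel period is non-zero.
\end{corollary}

The existence of such a pair is Yan's theorem \cite{Yan2}.

\begin{Remark}
For trivial $\omega$, a tempered cuspidal representation has a generic parameter
by \cite{Ar,Ish}. Hence Theorem~\ref{t:main} contains
\cite[Theorems~1.2 and 1.3(2)]{FM}. For non-generic parameters the integrals
\eqref{e:localint} can diverge and a different regularization is needed. That case
was studied for trivial $\omega$ by Qiu \cite{Qiu} and is not treated here. Our
method uses accidental isomorphisms, and it does not reach $\mathrm{GSpin}(2n+1)$
for $n>2$.
\end{Remark}

\begin{Remark}
Like \cite{FM}, we use the endoscopic classification for generic parameters of
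unitary groups \cite{Mok,KMSW,CZ}. Its previously missing ingredients are the
subject of the preprints \cite{AGIKMS,HD}. We also use Morimoto's formula for
Whittaker periods \cite{Mo2} and Yan's results \cite{Yan1,Yan2}, which we cite in
their preprint versions. The latter enter the proof of Theorem~\ref{t:main} only
in \S\ref{ss:selftwist}.
\end{Remark}

\subsection{Method}
We follow the route of \cite{FM,FM3}, from $G$ to a form of $\mathrm{GSO}(6)$, then
to $\UU(4)$, then to $\UU(2,2)$. When this route degenerates we lift from a form of
$\mathrm{GSO}(4)$, as in \cite{PT,Liu,Co}. Morimoto \cite{Mo2} transferred Whittaker
formulas between unitary groups without temperedness, and suggested that something
similar should be possible for Bessel periods. Three further ideas are needed.
\begin{enumerate}
\item The accidental isomorphism is one of adjoint groups. We pass to a central
extension of $\UU(4)$ and use $\Lambda$ itself to cancel the central character.
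\item We prove the local identities on a space $\cC_b$ of functions of controlled
growth. For $b<1/2$ this class is preserved by the three theta lifts, and the local
periods are continuous on it. So it suffices to treat compactly supported
functions. The bound $b<1/2$ is exactly what the exterior square lift provides.
\item We first treat all but finitely many $E$. By globalizing local Bessel data,
we deduce from these fields the uniqueness statements needed for the remaining ones.
\end{enumerate}

\subsection{Generalized B\"ocherer conjecture}
In \cite[Theorem~8.1]{FM} an explicit formula is given for the class group averages
of the Fourier coefficients of a non-CAP Siegel newform of odd square-free level
and weight $\mathrm{Sym}^{2r}\otimes\det^k$ with $k\geq2$. For $k=2$ the form is
assumed there to be tempered.

\begin{corollary}\label{c:boecherer}
The formula of \cite[Theorem~8.1]{FM} holds for $k=2$ without the temperedness
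assumption.
\end{corollary}

\subsection{Organization of the paper}
Section~2 introduces the auxiliary groups and the local periods. Section~3 contains
the pull-back computations, which Section~4 combines with the Rallis inner product
formula. Section~5 gives the formula on $\UU(4)$. In Section~6 we bound the local
components of $\pi$. Theorem~\ref{t:main} is proved in Section~7 and
Corollary~\ref{c:boecherer} in Section~8.

From now on all global $L$-functions are partial, with the factors in $S$ omitted.

\section{Preliminaries}

\subsection{Generic parameters}\label{ss:param}
By \cite{Kim,He} for $\ell=1$ and \cite{Ra} for $\ell=2$,
$\wedge^2\Pi\otimes\omega^{-1}$ is an isobaric sum of unitary cuspidal
representations, with the expected component at every place. It has the form
$1\boxplus\Pi^{\rm st}$, where $\Pi^{\rm st}$ is the standard parameter of
$\pi|_{G^1}$. For $\ell=2$ we have $\Pi^{\rm st}=1\boxplus(\Pi_1\boxtimes\Pi_2^\vee)$.
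Write the exponents of $\Pi_v$ as $(a_1,a_2,-a_2,-a_1)$ with $a_1\ge a_2\ge0$. The
Jacquet--Shalika bound \cite{JS} for $\wedge^2\Pi$ gives
\begin{equation}\label{e:bound}
a_1+a_2<1/2 .
\end{equation}
We have $L(s,\Pi\times\Pi^\vee)=\zeta(s)L(s,\Pi^{\rm st})L(s,\pi,\Ad)$, and the last
factor has no zero at $s=1$ by \cite{Sh}. Hence it is holomorphic there, and $1$
occurs exactly $\ell-1$ times in $\Pi^{\rm st}$. Satake parameters also give
\begin{equation}\label{e:asai}
L(s,\Psi,\mathrm{As}^+)=L(s,\pi,\Ad)\,L(s,\Pi^{\rm st}\otimes\chi_E)\,L(s,\chi_E).
\end{equation}

\begin{Definition}
We call $E$ regular if $\chi_E$ is not a summand of $\Pi^{\rm st}$ and, when
$\ell=2$, $\Pi_1\boxtimes\Pi_2^\vee$ is not isomorphic to its twist by $\chi_E$. We
call $E$ good if it is a regular field and $\Pi\otimes\chi_E\not\simeq\Pi$.
\end{Definition}

All but finitely many quadratic fields are good. Let $E$ be a regular field. By
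\cite{AC}, $\Psi$ is a sum of distinct cuspidal representations; let $\ell_E$ be
their number. If $E$ is good, then $\ell_E=\ell$. Otherwise $\ell=1$ and
$\ell_E=2$. Since $\Psi$ is conjugate self-dual and \eqref{e:asai} has no pole at
$s=1$, every summand is conjugate symplectic. Thus $\Psi$ is a discrete generic
parameter for $\UU(4)$. The split algebra is regular exactly when $\ell=1$, and we
then put $\ell_E=1$.

\subsection{Groups and periods}\label{ss:groups}
Besides $(G,R,\chi)$ we use four triples consisting of a group, a unimodular
subgroup and a character. In each case $\cP$ denotes the integral against
$\chi^{-1}$ over $[Z\backslash R]$. Here $Z$ is the group of scalars
$\mathbb G_m$ for a similitude group, and is trivial for a unitary group.

For a skew-hermitian right $D$-module $V_m$ of rank $m$, let $H_m$ and $\SO(V_m)$ be
the identity components of its similitude and isometry groups. They are forms of
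$\mathrm{GSO}(2m)$ and $\SO(2m)$.

\subsubsection{The group $H_2$}
Let $V_2=y_0D\perp y_1D$ with $\langle y_0,y_0\rangle=\xi$ and
$\langle y_1,y_1\rangle=\xi'$. We assume that $E'=F[\xi']$ is isomorphic to $E$ or
is split. The discriminant algebra $K$ is accordingly split or equal to $E$. The
subgroup is the torus $T_2$ of those $h\in H_2$ with $hy_0=y_0t$ and $hy_1=y_1t'$,
where $t\in E^\times$ and $t'\in E'^\times$ have the same norm. The character is
$\Lambda(t)$. The map $h\mapsto t$ is surjective on rational, local and adelic points.

\subsubsection{The group $H_3$}
Let $V_3=xD\oplus y_0D\oplus x'D$, where $x,x'$ is a hyperbolic pair orthogonal to
$y_0$, and $\langle y_0,y_0\rangle=-\xi$. The discriminant algebra is $E$. Let $N_3$
be the unipotent radical of the stabilizer of $xD$. For $n\in N_3$ write
$ny_0=y_0+x\beta(n)$. The kernel of $\beta:N_3\to D$ is the one-dimensional center
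$N_0$. For $t\in E^\times$, let $t_3\in H_3$ send $x,y_0,x'$ to $xt,y_0t,x't$. The
subgroup $R_3$ consists of the elements $t_3n$, and
$\chi(t_3n)=\Lambda(t)\psi(\tr\beta(n))$.

\subsubsection{The group $\UU(Y)$}
Let $Y$ be a hermitian space of rank four over $E$, with a primitive isotropic vector
$e_0$ and a vector $e_1\perp e_0$ such that $(e_1,e_1)=1$. The subgroup $R_Y$
consists of those $r$ with $re_0=e_0$ and $re_1=e_1+e_0\beta(r)$ for some
$\beta(r)\in E$. We put $\chi(r)=\psi(\tr_{E/F}\beta(r))$. Thus $R_Y$ is the
semidirect product of $\UU(1)$ and a Heisenberg group of dimension five.

\subsubsection{The group $\UU_{2,2}$}
We use the standard Siegel coordinates $n(X)m(a)$ on the quasi-split unitary group,
with $X$ hermitian of size two and $a\in\GL_2(E)$. The subgroup is the maximal
unipotent subgroup $U$, with
\[
\chi\bigl(n(X)m\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)\bigr)
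=\psi(X_{22}+\tr_{E/F}\beta).
\]

On each group, $(f,f')$ denotes the Petersson product \emph{for the measure of total
volume one}, modulo the center when necessary. We put $c_{f,f'}(g)=(gf,f')$.

\subsection{Accidental isomorphisms}\label{ss:acc}
See \cite[\S15]{KMRT} and \cite[\S2.2]{FM} for the following two isomorphisms.

There is a quaternion algebra $\mathfrak B$ over $K$ with
$H_2\simeq(\mathfrak B^\times\times\mathbb G_m)/K^\times$. The torus $T_2/Z$ becomes
$L^\times/K^\times$, where $L=K\otimes E\subset\mathfrak B$, and the character pulls
back to $\Lambda\circ\mathrm N_{L/E}$.

There is a space $Y$ with $H_3/Z\simeq\mathrm{PGU}(Y)$, and $\UU(Y)$ is quasi-split
exactly at the places where $D$ splits. The stabilizer of $xD$ corresponds to that of
an isotropic line $e_0E$. The Levi factor $D^\times\times E^\times$ of the former
acts on $\beta(n)$ by $\beta\mapsto a\beta t^{-1}$. So $\chi|_{N_3}$ lies in the open
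orbit, and its stabilizer is $\{t_3\}$. On the unitary side, the open orbit
corresponds to the anisotropic vectors $e_1$. After scaling the form of $Y$, the
isomorphism therefore carries $R_3/Z$ onto $R_Y$ and matches the characters of the
unipotent radicals.

We now take the central character into account. The fibre product
$\widetilde U=\UU(Y)\times_{H_3/Z}H_3$ is a central extension of $\UU(Y)$ by
$\mathbb G_m$. Over $E$ it consists of the pairs $(u,\mu\cdot\wedge^2u)$ with
$u\in\GL_4$ and $\mu\in\mathbb G_m$. The character $\mu$ defines a homomorphism
$\mu:\widetilde U\to\mathrm{Res}_{E/F}\mathbb G_m$, which is the inclusion on
$\mathbb G_m$. The preimage of $\UU(1)\subset R_Y$ is $\{t_3\}$. On it, $\mu$ is an
eigenvalue in the six-dimensional representation, so $\mu(t_3)$ is $t$ or $\bar t$.
Conjugating $\mu$ if necessary, we assume that $\mu(t_3)=t$.

For a function $f$ on $H_3$ with central character $\omega$, put
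\[
f^\flat(u)=f(\tilde u)\,\Lambda(\mu(\tilde u))^{-1},
\]
where $\tilde u\in\widetilde U$ is any lift of $u\in\UU(Y)$. Lifts exist by Hilbert's
Theorem 90, and the value is independent of the lift because $\Lambda$ extends
$\omega$. The map $\flat$ takes cusp forms to cusp forms, and $\cP(f^\flat)=\cP(f)$.

If $E$ is split, then $(f^\flat,f'^\flat)=(f,f')$. If $E$ is a field, let $\nu$ be the
quadratic automorphic character of $\mathrm{PGU}(Y)(\mA)$ obtained by composing
$\chi_E$ with the similitude. The image of $[\UU(Y)]$ is the set where $\nu=1$. Hence
\begin{equation}\label{e:flat}
(f^\flat,f'^\flat)=(f,f')+(\nu f,f').
\end{equation}
On $\SO(V_3)$, the character $\nu$ is $\chi_E$ composed with the spinor norm. So
twisting by $\nu$ multiplies the standard Satake parameters by $\chi_E$.

\subsection{Local periods}\label{ss:local}
We work over $F_v$; everything extends to $F_S$ by taking products. To an element $g$
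we attach the logarithms $z$ of its singular values in the standard representation
over an algebraic closure. At a finite place these are the absolute values of the
elementary divisors. For a similitude we first divide $g$ by $\sqrt{\lambda(g)}$. For
$G$ and $H_m$ the logarithms are $\pm z_i$ with $z_1\ge z_2\ge\dots\ge0$. For the
unitary groups they are $z_1\ge\dots\ge z_4$. They are well defined up to a bounded
error. Put
\[
\begin{array}{c|c|c}
&\rho(z)&|z|\\\hline
G,\ H_3&2z_1+z_2&z_1+z_2\\
H_2&z_1&z_1+z_2\\
\UU(Y),\ \UU_{2,2}&\frac12(3z_1+z_2-z_3-3z_4)&|z_1|+|z_4|
\end{array}
\]
and, for $0<b<1/2$,
\[
\Xi_b(g)=\exp(-\rho(z)+b|z|).
\]
Let $\cC_b$ be the space of smooth functions all of whose two-sided derivatives are
$O(\Xi_b)$, with its natural topology. At a finite place smooth means bi-invariant
under an open subgroup. On a similitude group we require the central character
$\omega_v$. The map $\flat$ takes $\cC_b(H_3)$ to $\cC_b(\UU(Y))$, because $\rho$ is
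the half sum of the positive roots on both sides, and the highest roots are
$z_1+z_2$ and $z_1-z_4$.

Consider a representation induced from a tempered representation twisted by a real
exponent $\sigma$, written in dominant form. Its smooth matrix coefficients are
$O(e^{\sigma(z)-\rho(z)}(1+|z|)^d)$ for some $d$. This follows from
\cite{CHH,Sun} and the standard bound for spherical functions. So they lie in $\cC_b$
if $\sigma(z)\le b'|z|$ with $b'<b$, and in this range they depend holomorphically on
the inducing parameter. We call a representation \emph{moderate} if its smooth matrix
coefficients lie in $\cC_b$ for some $b<1/2$.

For each triple we define a normal subgroup $R_0$ of $R$ such that
$\mathfrak a=R/R_0$ is a vector group. For $G$ it is $TN_\xi$. For $H_2$ it is $T_2$.
For $\UU(Y)$ it is the kernel of $\beta$, and for $H_3$ it is the corresponding
subgroup. For $\UU_{2,2}$ it is the derived group of $U$.

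\begin{lemma}\label{l:conv}
In each case $\int_{Z\backslash R_0}\Xi_b(r)\,dr<\infty$.
\end{lemma}

\begin{proof}
For $H_2$ we integrate $\Xi_b\le e^{-(1-2b)z_1}$ over a torus, and the claim is clear.

For $G$ we use $\Xi_b\le e^{-(3/2-b)(z_1+z_2)}$. If $E_v$ is a field, then $T/Z$ is
compact and $\Nrd$ is anisotropic on the plane $N_\xi$. So
$e^{z_1+z_2}\asymp(1+\|u\|)^2$, and the integral converges because $3-2b>2$. If $E_v$
is split, then $R_0$ lies in the subgroup of pairs in $\GL_2\times\GL_2$ with equal
determinants. Modulo $Z$ it consists of the pairs
$\bigl(\left(\begin{smallmatrix}t&p\\0&1\end{smallmatrix}\right),
\left(\begin{smallmatrix}1&tq\\0&t\end{smallmatrix}\right)\bigr)$, with measure
$dp\,dq\,d^\times t$. We have
\[
e^{z_1+z_2}\asymp|t|^{-1}\max(1,|t|,|p|)\max(1,|t|,|tq|).
\]
The integral over $p,q$ is $O(\max(|t|,|t|^{-1})^{b-1/2})$, which is integrable in $t$.

For $\UU(Y)$, and hence for $H_3$, the elements of $R_0$ have the eigenvalue $1$. So
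$\Xi_b(r)\ll(\|r\|\|r^{-1}\|)^{b-3/2}$. By dyadic summation, it suffices to show that
the set $\|r\|\le X_1$, $\|r^{-1}\|\le X_2$ has volume $O(X_1X_2\log^2(2X_1X_2))$ for
$X_1,X_2\geq 1$. If $E_v$ is a field, then $R_0$ is a compact extension of a Heisenberg
group with coordinates $(p,s)\in E_v\times F_v$. Both norms are
$\asymp\max(1,|p\bar p|,|s|)$, and the bound follows. If $E_v$ is split, then $R_0$
consists of the matrices
\[
\begin{pmatrix}1&p&s\\0&t&q\\0&0&1\end{pmatrix}\in\GL_3\subset\GL_4,
\qquad dr=|t|^{-1}dp\,dq\,ds\,d^\times t .
\]
The two conditions force $X_2^{-1}\le|t|\le X_1$, $|p|,|q|\le X_1$ and
$|pq|\ll|t|\max(X_1,X_2)$. They confine $s$ to a set of measure $O(\min(X_1,X_2))$.
This gives the bound.

For $\UU_{2,2}$, the group $R_0$ consists of the $n(X)$ with
$X=\left(\begin{smallmatrix}s&p\\\bar p&0\end{smallmatrix}\right)$. Here
\[
\Xi_b\asymp e^{-(2-2b)z_1}e^{-(z_1+z_2)}
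\ll\max(1,|s|,\|p\|)^{2b-2}\max(1,|p\bar p|)^{-1}.
\]
Integration in $s$ leaves $\max(1,\|p\|)^{2b-1}\max(1,|p\bar p|)^{-1}$. This is
integrable over $E_v$, whether $E_v$ is split or not.
\end{proof}

Write $\chi=\chi_0\psi_{\mathfrak a}$, where $\chi_0$ is trivial on the unipotent radical
and $\psi_{\mathfrak a}$ is a character of $\mathfrak a$. For $c\in\cC_b$, let $I_c$ be the
function on $\mathfrak a$ obtained by integrating $c\chi_0^{-1}$ over the cosets of
$R_0$, modulo $Z$. The next lemma adapts the regularizations of \cite{Liu,BP}.

\begin{lemma}\label{l:reg}
The Fourier transform $\widehat I_c$ is smooth near $\psi_{\mathfrak a}$, and
$\alpha(c):=\widehat I_c(\psi_{\mathfrak a})$ is a continuous linear form on $\cC_b$.

Suppose that $R_{00}\subset R_0$ is a normal unipotent subgroup of $R$, possibly
trivial, and that $r\mapsto\int_{R_{00}}c(rr')\,dr'$ is integrable on
$ZR_{00}\backslash R$. Then $\alpha(c)$ is the corresponding iterated integral of
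$c\chi^{-1}$ over $Z\backslash R$.
\end{lemma}

\begin{proof}
Translation by $g$ changes $\Xi_b$ by at most a fixed power of the norm of $g$. So by
Lemma~\ref{l:conv}, $I_c$ has polynomial growth of a fixed order, with a constant
continuous in $c$.

There is a torus $A$ in the adjoint group which normalizes $R$, $R_0$ and $\chi_0$, and
for which the orbit of $\psi_{\mathfrak a}$ is open. For $G$ it is the center of $M$.
For $\UU(Y)$ and $H_3$ it is $\GL(e_0E)$. For $\UU_{2,2}$ it is the diagonal torus. For
$H_2$ there is nothing to prove.

At a finite place, $\widehat I_c$ is invariant under an open subgroup of $A$ depending
only on the level of $c$. Hence it is constant on a corresponding neighbourhood of
$\psi_{\mathfrak a}$. At an archimedean place, the derivatives of $\widehat I_c$ along
$\mathrm{Lie}(A)$ have the form $\widehat I_{c'}$, where $c'\in\cC_b$ depends
continuously on $c$. They are therefore distributions of bounded order, and Sobolev's
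lemma gives smoothness and continuity. The last assertion is Fubini's theorem, since
$I_c$ is then integrable.
\end{proof}

If $b<b'<1/2$, then $\Xi_b/\Xi_{b'}$ tends to zero at infinity modulo $Z$. Multiply by
cut-off functions smoothed by convolution on both sides. We find that \emph{every
$c\in\cC_b$ is a limit in $\cC_{b'}$ of functions compactly supported modulo $Z$}. In
particular $\alpha$ is $(R,\chi)$-equivariant on both sides.

For $G$, the form $\alpha$ is the local period of the introduction. At a finite place it
is the integral over the preimage of any large lattice in $\mathfrak a$, so it agrees with
the stable integral of \cite{Liu,FM}. For unramified data satisfying \eqref{e:bound} we have
\begin{equation}\label{e:unram}
\alpha_v^\natural=1 .
\end{equation}
Indeed, an unramified twist makes $\omega_v$ trivial. The tempered case is then
\cite[Theorem~2.2]{Liu}, and the general case follows by holomorphy.

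For cusp forms $f,f'$ unramified outside $S$, with $c_{f,f'}\in\cC_b$ over $F_S$, put
\[
\cD_C(f,f')=\cP(f)\overline{\cP(f')}-C\,\alpha_S(c_{f,f'}).
\]
The Tamagawa number of $Z\backslash G$ is $2$, and $\Delta_{Z\backslash R}=L(1,\chi_E)$. So
Theorem~\ref{t:main}(2) says that, for large $S$,
\begin{equation}\label{e:goal}
\cD_{2^{1-\ell}\cL}(f,f')=0,\qquad
\cL=\frac{\zeta(2)\zeta(4)L(1/2,\Psi)}{L(1,\pi,\Ad)L(1,\chi_E)^2}.
\end{equation}

\section{Pull-back of periods}

\subsection{Three theta correspondences}
We treat simultaneously three lifts from a group $M_1$ to a group $M_2$:
\[
{\rm(I)}\ \ H_2\to G^+,\qquad{\rm(II)}\ \ G^+\to H_3,\qquad
{\rm(III)}\ \ \UU(Y)\to\UU_{2,2}.
\]
In (III) the global algebra $E$ is a field. The group $G^+$ consists, locally and
globally, of the elements whose similitude is a similitude of $H_m$. In (II), and in (I)
with $K=E$, these similitudes are the norms from $E$. In (I) with $K$ split, they are the
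elements which are positive at the real places where $V_2$ is definite. Functions on
$G(F_S)^+$ are extended by zero. We write $(R_i,\chi_i)$, $\cP_i$ and $\alpha_i$ for the
data of $M_i$. Let $M_1^1$ be $\SO(V_2)$, $G^1$ or $\UU(Y)$, respectively.

In (I) and (II), the Weil representation $\Omega$ of the group of pairs with equal
similitudes acts on $\cS(V_m)$. The element $n(u)$ acts as multiplication by
$\psi(\tr u\langle y,y\rangle)$. The element $m(a,1)$ sends $\phi$ to
$\chi_{V_m}(\Nrd a)|\Nrd a|^m\phi(ya)$, where $\chi_{V_m}$ is the discriminant character.
The pair formed by $h$ and $m(1,\lambda(h))$ sends $\phi$ to
$|\lambda(h)|^{-m}\phi(h^{-1}y)$.

In (III) we use trivial splitting characters and the model $\cS(Y^2)$. There $\UU(Y)$ and
$\GL_2(E)$ act linearly, and $n(X)$ acts through the Gram matrix.

With $\theta_\phi$ the theta kernel, we put
\[
\theta(f,\phi)(h)=\int_{[M_1^1]}\theta_\phi(gg_h,h)f(gg_h)\,dg,
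\]
where $\lambda(g_h)=\lambda(h)$, and $g_h=1$ in (III). In (I) and (II) this preserves the
central character.

We define a linear form $\ev$ on $\Omega$ and normal subgroups $Q_i\subset R_i$ as follows.
\[
\begin{array}{c|c|c|c|c}
&\ev(\phi)&Q_1&Q_2&R_1/Q_1\simeq R_2/Q_2\\\hline
{\rm I}&\phi(y_0)&\SO(y_1D)&N&E^\times\\
{\rm II}&\int_D\phi(xa+y_0)\psi(\tr a)\,da&N&N_3&E^\times\\
{\rm III}&\phi(e_0,e_1)&\ker\beta&\{n(X)\}&E
\end{array}
\]
If $r_1\in R_1$ and $r_2\in R_2$ have the same image in the last column, the above
formulas give
\begin{equation}\label{e:equiv}
\ev\circ\,\Omega(r_1,r_2)=\chi_1(r_1)^{-1}\chi_2(r_2)\ev .
\end{equation}
Here we use that $\chi_{V_m}$ is trivial on norms from $E$. For $g\in M_1^1$ put
$\phi^\natural(g)=\ev(\Omega(g,1)\phi)$.

In (II) we also use the mixed model $\cS(W\times y_0D)$, obtained by a partial Fourier
transform along $xD$. In this model:
\begin{itemize}
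\item $G^1$ acts linearly on $w\in W$, and by the Weil representation of $y_0D$ on the
second variable;
\item $N_0\simeq F$ acts through the characters $s\mapsto\psi(s(w,w))$;
\item $\ev(\phi)=\phi(w_0,y_0)$, where $w_0={}^t(1,0)$ has stabilizer $N$;
\item at the point $(w_0d,y_0d')$, where $d,d'\in D$, the group $N_3$ acts by
$\psi(\tr\beta(n)d'd)$.
\end{itemize}

Locally, let $\mathcal X$ be the open set of vectors generating a free $D$-module of rank
one, in $V_2$ for (I) and in $W$ for (II). For (III) let it be the set of linearly
independent pairs in $Y^2$. Let $\cS^\circ$ be the space of Schwartz functions whose support
in this variable is a compact subset of $\mathcal X$. The Gram map is a submersion on
$\mathcal X$. By Witt's theorem, its fibre through $y_0$, $w_0$ or $(e_0,e_1)$ is
$Q_1\backslash M_1^1$. Hence $\phi^\natural$ is compactly supported modulo $Q_1$ for
$\phi\in\cS^\circ$.

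\subsection{Global pull-back computation}
Global Schwartz functions will be the standard characteristic functions outside $S$.

\begin{proposition}\label{p:global}
Let $f$ be a cusp form unramified outside $S$, and let $\phi_S\in\cS^\circ$. Put
$\delta=\Delta_{Q_1}/\Delta_{M_1^1}$. Then
\[
\cP_2(\theta(f,\phi))=\delta\int_{Q_1(F_S)\backslash M_1^1(F_S)}
\phi_S^\natural(g)\,\cP_1(gf)\,dg .
\]
\end{proposition}

\begin{proof}
We claim that integration against $\chi_2^{-1}$ over $[Q_2]$ replaces the theta series of
$\phi$ by $\sum_{\gamma\in Q_1(F)\backslash M_1^1(F)}\phi^\natural(\gamma)$, up to terms
which do not contribute to $\cP_2$.

In (I) this is Witt's theorem. In (III) the additional terms are those with first vector
zero. They are invariant under $m\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)$,
so they contribute nothing. In (II), integration over $[N_0]$ leaves the isotropic $w$.
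Each is $G^1(F)$-equivalent to $w_0$, or to $w_0d$ with $d$ not invertible. Integration
over $[N_3]$ imposes $d'd=1$, which leaves only the orbit of $(w_0,y_0)$. This proves the claim.

Now unfold the sum and integrate over $[Q_1]$. Substitute $g\mapsto r_1gr_1^{-1}$ and use
\eqref{e:equiv}. The integral over $[R_2/ZQ_2]$ combines with the one over $[Q_1]$ to give
\[
\cP_2(\theta(f,\phi))=\int_{Q_1(\mA)\backslash M_1^1(\mA)}\phi^\natural(g)\,\cP_1(gf)\,dg .
\]

Let $v\notin S$. It remains to see that the integrand is supported on
$Q_1(F_v)M_1^1(\mathcal O_v)$. In (I) this is Witt's theorem over $\mathcal O_v$. In (II),
$\phi_v^\natural(m(a,1))\neq0$ forces both $a^{-1}$ and $a$ to be integral. In (III), write
$g$ in Iwasawa coordinates, with the Levi component multiplying $e_0$ by $a$. The support
of $\phi_v$ forces $a^{-1}$ to be integral. The equivariance of $g\mapsto\cP_1(gf)$ under
the unipotent radical forces $a$ to be integral. Thus $g^{-1}e_0$ is primitive, and Witt's
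theorem over $\mathcal O_v$ applies again.

The interchanges of integrals are justified by the rapid decay of $f$. When $[T/Z]$ is not
compact, we also use the compact support of $\phi^\natural$ modulo $Q_1(\mA)$.
\end{proof}

\subsection{Local pull-back computation}
We work over $F_S$. For $c\in\cC_b(M_1)$ put
\[
c^{\phi,\phi'}(h)=\int_{M_1^1}c(gg_h)\,\langle\Omega(gg_h,h)\phi,\phi'\rangle\,dg ,
\]
where $\langle\,,\rangle$ is the $L^2$ product. Estimates like the following occur, for
tempered representations, in \cite{GI2,Xue}.

\begin{lemma}\label{l:est}
This integral converges absolutely. It defines an element of $\cC_b(M_2)$ which depends
continuously on $c$, $\phi$ and $\phi'$.
\end{lemma}

\begin{proof}
We may work at one place. Derivatives in $h$ fall on $\phi$ and $\phi'$, so it suffices to
bound the function itself. Let $z$ and $z'$ be attached to $gg_h$ and $h$. By the Cartan
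decomposition of the ambient symplectic group, a matrix coefficient of $\Omega$ is bounded
by continuous seminorms of $\phi,\phi'$ times
\[
\exp\Bigl(-\sum_{i,j}\max(z_i,z_j')\Bigr)\ \text{ in (I), (II)},\qquad
\exp\Bigl(-\frac12\sum_{i,j}|z_i-z_j'|\Bigr)\ \text{ in (III)}.
\]
In Cartan coordinates the Haar measure has density $O(e^{2\rho(z)})$. So the integrand is
$O(\exp\sum_ip_i(z_i))$, where
\begin{align*}
p_i(t)&=(m-i+b)t-\sum_{j=1}^m\max(t,z_j')&&\text{in (I), (II), with $m=2,3$ and $i=1,2$},\\
p_i(t)&=(\tfrac52-i)t+b_i|t|-\tfrac12\sum_{j=1}^4|t-z_j'|&&\text{in (III), with $(b_i)=(b,0,0,b)$}.
\end{align*}
Since $0<b<1/2$, each $p_i$ has positive slopes for $t<z_i'$ and negative slopes for
$t>z_i'$. Direct substitution gives $\sum_ip_i(z_i')=-\rho(z')+b|z'|$. Hence the integrand is
\[
O\Bigl(\Xi_b(h)\exp\bigl(-\varepsilon\textstyle\sum_i|z_i-z_i'|\bigr)\Bigr)
\]
for some $\varepsilon>0$, and the lemma follows. For a non-split group $z$ is confined to a
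subspace, and the same bound applies.
\end{proof}

\begin{proposition}\label{p:local}
For $c\in\cC_b(M_1)$ and $\phi,\phi'\in\cS^\circ$ we have
\[
\alpha_2(c^{\phi,\phi'})=\iint_{(Q_1\backslash M_1^1)^2}
\phi^\natural(g)\,\overline{\phi'^\natural(g')}\;
\alpha_1\bigl(c(g'^{-1}\cdot g)\bigr)\,dg\,dg' .
\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{e:inversion}
\int_{Q_2}\langle\Omega(1,q)\phi,\phi'\rangle\chi_2(q)^{-1}dq
=\int_{Q_1\backslash M_1^1}\phi^\natural(g)\overline{\phi'^\natural(g)}\,dg .
\end{equation}
In (I) and (III), the matrix coefficient is the Fourier transform of the push-forward of
$\phi\overline{\phi'}$ under the Gram map. This push-forward is smooth and compactly
supported. So the coefficient is a Schwartz function, and \eqref{e:inversion} is Fourier
inversion.

In (II) we integrate first over $N_0$. By the same argument the result is
\[
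\int_D\psi(\tr\beta(q)d')\int_{N\backslash G^1}
(\Omega(g)\phi)(w_0,y_0d')\,\overline{(\Omega(g)\phi')(w_0,y_0d')}\,dg\,dd' .
\]
This is a Schwartz function of $\beta(q)$, and a second Fourier inversion gives
\eqref{e:inversion}. The measure on each fibre comes from an invariant form defined over
$F$. So by \S\ref{ss:measures} no constant appears.

Both sides of the proposition are continuous in $c$, by Lemmas~\ref{l:reg} and~\ref{l:est}.
After enlarging $b$, we may therefore assume that $c$ is compactly supported modulo $Z$.

Let $r_1,r_2$ be as in \eqref{e:equiv}, and let $q\in Q_2$. Then
$c^{\phi,\phi'}(qr_2)=\langle\Omega(1,q)\phi_r,\phi'\rangle$, where
\[
\phi_r=\int_{M_1^1}c(gr_1)\,\Omega(gr_1,r_2)\phi\,dg\in\cS^\circ .
\]
The group $R_2/Q_2$ acts properly on $\mathcal X$ by right multiplication. Hence this
coefficient vanishes unless $r_2$ lies in a compact subset of $R_2/ZQ_2$. The last part of
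Lemma~\ref{l:reg} therefore applies, with $R_{00}=N_0$ in (II) and $R_{00}=1$ otherwise.
By \eqref{e:inversion}, $\alpha_2(c^{\phi,\phi'})$ equals
\[
\int_{R_2/ZQ_2}\int_{Q_1\backslash M_1^1}\int_{M_1^1}\chi_2(r_2)^{-1}c(gr_1)
\ev(\Omega(g'gr_1,r_2)\phi)\,\overline{\phi'^\natural(g')}\,dg\,dg'\,dr_2 .
\]
Substitute $g'gr_1=r_1g''$. By \eqref{e:equiv} the integrand becomes
\[
\chi_1(r_1)^{-1}c(g'^{-1}r_1g'')\,\phi^\natural(g'')\overline{\phi'^\natural(g')} .
\]
Decompose the integral in $g''$ along $Q_1$. Since
$\phi^\natural(qg'')=\chi_1(q)^{-1}\phi^\natural(g'')$, the integrals over $Q_1$ and
$R_1/ZQ_1$ combine to $\alpha_1$.
\end{proof}

\section{Rallis inner product formula}

Put $\Delta=\prod_{j=1}^4L(j,\chi_E^j)$. In (I) we lift from an irreducible cuspidal
representation $\tau$ of $H_2$ which is not isomorphic to its conjugate under the outer
automorphism. In (II) we lift from $\cA_D(\Pi)$. In (III) we lift cusp forms with weak base
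change $\Psi$. The table gives the constant $\delta$ and defines a constant $\kappa$.
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|c|c}
&{\rm I}&{\rm II}&{\rm III}\\\hline
\delta&\dfrac{L(1,\chi_{E'})}{\zeta_K(2)}&\dfrac1{\zeta(2)\zeta(4)}&\dfrac{L(1,\chi_E)}{\Delta}\\
\kappa&\dfrac{2L(1,\tau,\mathrm{std})}{\zeta_K(2)\zeta(2)\zeta(4)}&
\dfrac{L(1,\Pi^{\rm st}\otimes\chi_E)}{L(3,\chi_E)\zeta(2)^2\zeta(4)^2}&
\dfrac{L(1/2,\Psi)}{\Delta^2}
\end{array}
\]
On $G^+$, the inner product is taken over $Z(\mA)G(F)^+\backslash G(\mA)^+$, with volume
one. When it must be distinguished from the one on $G$, we write $c^+_{f,f'}$.

\begin{proposition}\label{p:rallis}
Suppose that the representations generated by $f,f'$ are moderate at the places in $S$ and
have cuspidal lifts. Suppose also that the $L$-function in the numerator of $\kappa$ is
holomorphic at the indicated point. Then, on $M_2(F_S)$,
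\[
c_{\theta(f,\phi),\theta(f',\phi')}=\kappa\,(c_{f,f'})^{\phi_S,\phi'_S}.
\]
\end{proposition}

\begin{proof}
This is the Rallis inner product formula, and we only explain the normalization. By
equivariance it suffices to evaluate at the identity.

We use the regularized Siegel--Weil formula. For (I) and (II) see \cite{GQT} when $D$ is
split, and \cite{Ya1}, \cite[Lemma~10.1]{Ya2} otherwise. For (III) see \cite{Ich}. It shows
that the mean of $\theta(f,\phi)\overline{\theta(f',\phi')}$ over the isometry group is $1$,
$1$, $\frac12$ times the doubling integral of $f\otimes\overline{f'}$ at
$s=\frac12,\frac12,0$, respectively. That integral unfolds to
\[
\mathrm{vol}[M_1^1]\int_{M_1^1(\mA)}\langle\Omega(g,1)\phi,\phi'\rangle\,(gf,f')_{[M_1^1]}\,dg,
\]
understood by analytic continuation. The volumes are $2$, $1$, $2$. The places outside $S$
contribute $\Delta_{M_1^1}^{-1}$ times
\[
\frac{L(1,\tau,\mathrm{std})}{\zeta(2)\zeta(4)},\qquad
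\frac{L(1,\Pi^{\rm st}\otimes\chi_E)}{L(3,\chi_E)\zeta(2)\zeta(4)},\qquad
\frac{L(1/2,\Psi)}{\Delta},
\]
respectively. The integral over $F_S$ converges absolutely by Lemma~\ref{l:est}.

For similitudes we argue as in \cite[\S6]{GI1}. Apply the isometry formula to the translates
by a pair of similitude $\lambda$, and conjugate the variable $g$. Then average over the
compact group of adelic similitudes modulo rational ones and squares. This replaces both
inner products by those of the similitude groups.

Finally, the cited formulas concern the full isometry group of $V_m$. In (II) this makes no
difference. The determinant character of $\mathrm O(6)$ does not occur in the functions on four
copies of the standard representation, so a form on $\Omega\otimes\overline\Omega$ invariant
under $\SO(V_3)(\mA)$ is invariant under the full group. In (I) with $D$ split, the unfolding
over $\SO(V_2)\times\SO(V_2)$ has a second open orbit. After the average over $\lambda$, its
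contribution pairs $\tau$ with its outer conjugate, and so vanishes. When $D$ is not split,
all rational isometries are proper and there is no second orbit.
\end{proof}

\begin{proposition}\label{p:transfer}
Keep these hypotheses, and let $C_1,C_2$ satisfy $\delta^2C_1=\kappa C_2$.
\begin{enumerate}
\item If $\cD_{C_2}(\theta(f,\phi),\theta(f',\phi'))=0$ for all $\phi_S,\phi'_S$, then
$\cD_{C_1}(f,f')=0$.
\item In case {\rm(I)}, suppose that $\cD_{C_1}$ vanishes on the vectors of $\tau$ unramified
outside $S$. Then $\cD_{C_2}(\theta(f,\phi),\theta(f',\phi'))=0$ for all $\phi_S,\phi'_S$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\phi_S,\phi_S'\in\cS^\circ$, Propositions~\ref{p:global}, \ref{p:local} and
\ref{p:rallis} give
\[
\cD_{C_2}(\theta(f,\phi),\theta(f',\phi'))=\delta^2\iint
\phi_S^\natural(g)\overline{\phi_S'^\natural(g')}\,\cD_{C_1}(gf,g'f')\,dg\,dg' .
\]
For (1), let $\phi_S^\natural$ and $\phi_S'^\natural$ run through approximate identities. For
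(2), the left side is a tempered distribution in each of $\phi_S$ and $\phi'_S$. By
equivariance under $N$, it is supported where $\langle y,y\rangle=\xi$, and this set lies in
$\mathcal X$. It vanishes on $\mathcal X$, so it is zero.
\end{proof}

\section{Explicit formula for Bessel periods on $\UU(4)$}\label{s:unitary}

Throughout this section $E$ is regular. For split $E$ we have $\UU(Y)=\GL_4$ and
$\Psi=(\sigma,\sigma^\vee)$ with $\sigma$ cuspidal. In that case the cusp forms with weak base
change $\Psi$ are those in $\sigma$, and $L(1,\Psi,\mathrm{As}^+)$ means the residue of
$L(s,\sigma\times\sigma^\vee)$.

\begin{theorem}\label{t:unitary}
There is a finite set $S_0$ with the following property. Let $S\supset S_0$, and let $f,f'$ be
cusp forms on $\UU(Y)$, unramified outside $S$, with weak base change $\Psi$. Then
$\cD_C(f,f')=0$, where
\[
C=2^{1-\ell_E}\,\frac{\Delta\,L(1/2,\Psi)}{L(1,\Psi,\mathrm{As}^+)\,L(1,\chi_E)^2}.
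\]
\end{theorem}

When $E$ is a field and $\Psi$ is tempered, this is contained in \cite{BPC}, and also in
\cite{FM3,Mo2}.

\subsection{The case when $E$ is a field}\label{ss:field}
We use the following known results.
\begin{enumerate}
\item[(U1)] If a cuspidal representation of $\UU(Y)$ or $\UU_{2,2}$ has weak base change $\Psi$,
then its component at every place $v$ lies in the $L$-packet of $\Psi_v$ \cite{Mok,KMSW,CZ}.
\item[(U2)] On $\UU_{2,2}$ these representations have multiplicity one \cite{Mok}. Exactly one of
them, say $\Sigma$, is $(U,\chi)$-generic at every place \cite{At,Vo}, and it is globally
generic \cite{GRS}.
\item[(U3)] Whether or not $\Sigma$ is tempered, we have $\cD_{C_2}=0$ on $\Sigma$, with
$C_2=2^{1-\ell_E}\Delta/L(1,\Psi,\mathrm{As}^+)$ \cite[Theorem~1.1]{Mo2}.
\end{enumerate}
By (U1) and \eqref{e:bound}, all local components in question are moderate. Indeed,
$a_1(z_1-z_4)+a_2(z_2-z_3)\le(a_1+a_2)|z|$.

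The local forms in (U3) are those of Lapid and Mao \cite[\S2]{LM}, and we check that they agree
with $\alpha$. On a representation induced from an essentially square-integrable one, their form
is given by applying Jacquet integrals to both vectors, followed by the convergent Whittaker
integral on the Levi factor. Take sections compactly supported in the open cell. Their matrix
coefficient is integrable on $U$, and by Fubini's theorem its integral against $\chi^{-1}$ is
exactly that expression. So the two forms agree on these sections. They agree everywhere by the
uniqueness of Whittaker functionals on the induced representation.

It follows that $\cD_{C_2}$ vanishes on \emph{all} cusp forms on $\UU_{2,2}$ with weak base change
$\Psi$ which are unramified outside $S$. Indeed, a constituent other than $\Sigma$ agrees with
$\Sigma$ outside $S$. So it is not generic at some place of $S$, and both terms vanish on it.

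The lifts of $f,f'$ to $\UU_{2,2}$ are cuspidal. Otherwise they would occur earlier in the tower,
and $\Psi$ would have an exponent at least $1/2$. With the usual conventions the lifts have weak
base change $\Psi$. Proposition~\ref{p:transfer}(1) now gives the theorem, since
$\kappa C_2/\delta^2=C$.

\subsection{The case when $E$ is split}
In a suitable basis, $R_Y$ is generated by $\mathrm{diag}(t,1,1,1)$ and the root groups with
indices $14,24,34,21,23$, and $\chi=\psi(n_{23}+n_{34})$. Let $W_f$ be the Whittaker function of
$f\in\sigma$, restricted to $\GL_4(F_S)$. Let $U_n$ be the upper unipotent subgroup of $\GL_n$. Put
\[
\mathcal Z(W)=\iint W\left(\begin{pmatrix}t&0\\p&1\end{pmatrix}\oplus1_2\right)
|t|^{-1}\,dp\,d^\times t .
\]
This is a Rankin--Selberg integral at $s=1/2$. It converges, and is continuous in $W$, because the
exponents of $\sigma$ are less than $1/2$. Unfolding gives \cite{JPSS}, \cite[\S4]{LM}
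\[
\cP(f)=\frac{L(1/2,\sigma)}{L(1,\chi_E)}\mathcal Z(W_f),\qquad
(f,f')=\frac{L(1,\Psi,\mathrm{As}^+)}{\Delta}\,[W_f,W_{f'}],
\]
where $[W,W']=\int_{U_3\backslash\GL_3}W\overline{W'}$. So we must show that $\alpha$, applied to
$g\mapsto[gW,W']$, equals $\mathcal Z(W)\overline{\mathcal Z(W')}$.

By the uniqueness of Bessel functionals \cite{GGP,JSZ}, it suffices to check this for one $W=W'$
with $\mathcal Z(W)\ne0$. The Kirillov model contains all test functions; see \cite{Jac,Kem} for
the archimedean places. So we may take $W|_{\GL_3}$ supported in a small neighbourhood of $1$
modulo $U_3$.

After integration over the root groups $14$ and $24$, the coefficient is a Schwartz function of
$(n_{23},n_{34})$, compactly supported in $(t,n_{21})$. Thus the last part of Lemma~\ref{l:reg}
applies. Fourier inversion along the last column replaces $U_3\backslash\GL_3$ by
$U_2\backslash\GL_2$, with measure $|\det h|^{-1}dh$. Fourier inversion along the root group $23$
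then imposes $h_{22}=1$. So $h=\left(\begin{smallmatrix}a&0\\p&1\end{smallmatrix}\right)$, with
measure $|a|^{-2}dp\,d^\times a$. The remaining integral over $(t,n_{21})$ turns the first factor
into $|a|\mathcal Z(W)$. The result is $\mathcal Z(W)\overline{\mathcal Z(W)}$, as required. \qed

\section{Local components of cuspidal representations}

\subsection{The theta lift to $H_3$}

\begin{lemma}\label{l:lift}
Let $E$ be regular. The lifts $\theta(f,\phi)$ of the forms $f\in\cA_D(\Pi)$ to $H_3$ are
cuspidal. On their span, the map $\flat$ preserves inner products, and its image has weak base
change $\Psi$.
\end{lemma}

\begin{proof}
Suppose that a lift is not cuspidal. By the tower property, a constituent of the restriction to
$G^1$ then occurs first on a form of $\mathrm O(2)$, or $D$ is split and it occurs first on the
quasi-split $\mathrm O(4)$ of discriminant $E$. In the first case $\Pi^{\rm st}$ has the exponent
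$1$, contrary to \eqref{e:bound}. In the second case $L(s,\Pi^{\rm st}\otimes\chi_E)$ is $\zeta(s)$
times an Asai or Rankin--Selberg $L$-function for $\GL_2$. The latter has no zero at $s=1$. So
$\chi_E$ is a summand of $\Pi^{\rm st}$, contrary to regularity.

Over $E$ we have $H_3=(\GL_4\times\mathbb G_m)/\mathbb G_m$. By the unramified theta correspondence
\cite{GT1,Mo1}, the parameter of the lift becomes $\Pi_E\boxtimes(\omega\circ\mathrm N_{E/F})$ over
$E$. The twist by $\Lambda(\mu)^{-1}$ turns this into $\Psi$ or its conjugate. We choose the
$E$-structure of $Y$ so that it is $\Psi$.

Let $E$ be a field. The standard parameter of the lift is $(\Pi^{\rm st}\otimes\chi_E)\boxplus1$,
and that of its twist by $\nu$ is $\Pi^{\rm st}\boxplus\chi_E$. If these were equal, $\Pi^{\rm st}$
would contain $1$. Then $\ell=2$, and $\Pi_1\boxtimes\Pi_2^\vee$ would be invariant under $\chi_E$,
contrary to regularity. So the last term of \eqref{e:flat} vanishes.
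\end{proof}

\subsection{Globalization of Bessel data}
The next lemma is in the spirit of \cite{PSP}. Here the representation is fixed and the period varies.

\begin{lemma}\label{l:approx}
Let $\pi\subset\cA_D(\Pi)$ be irreducible, and let $S_1$ be a finite set of places at which $\pi$
is moderate. For $v\in S_1$, let $(\xi_v,\Lambda_v)$ be local data with $\alpha_v\not\equiv0$ on
$\pi_v$. Then there are global data $(\xi_0,\Lambda_0)$ such that:
\begin{enumerate}
\item $E_0=F[\xi_0]$ is good, and $B_{\xi_0,\Lambda_0}\not\equiv0$ on $\pi$;
\item for $v\in S_1$ there is an isomorphism $E_{0,v}\simeq F_v[\xi_v]$, which carries
$\Lambda_{0,v}$ to $\Lambda_v$ if this algebra is a field.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:unram} we may add unramified places to $S_1$, with unramified data of either type. For
each of the finitely many fields which are not good, add a place inert in it, with split data. Add
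one more place with non-split data. Then (2) forces $E_0$ to be good.

Let $v\in S_1$. Choose a non-zero Bessel functional $l_v=\alpha_v(\cdot,f_v')$ and a vector $f_v$
with $l_v(f_v)\ne0$. If $F_v[\xi_v]$ is a field, the torus is compact modulo $Z$, and we take $f_v$
to be a $\Lambda_v$-eigenvector. Define $m\cdot\xi$ by $\psi_{m\cdot\xi}(n)=\psi_\xi(m^{-1}nm)$. For
$\eta\in C_c^\infty(M(F_v))$ put
\[
f_v^\sharp=\int_{N(F_v)}\pi_v(n)\Bigl(\int_{M(F_v)}
\eta(m)\,\psi_{m\cdot\xi_v}(n)^{-1}\pi_v(m)f_v\,dm\Bigr)dn .
\]
The inner integral is a Schwartz function of $n$, because $m\mapsto m\cdot\xi_v$ is a submersion. For
any continuous $(N,\psi_{\xi'})$-equivariant functional $l$, Fourier inversion gives
\begin{equation}\label{e:fibre}
l(f_v^\sharp)=\int_{m\cdot\xi_v=\xi'}\eta(m)\,l(\pi_v(m)f_v)\,dm .
\end{equation}
Take $\eta\geq0$ concentrated near $1$. Near $1$ the stabilizer of $\xi_v$ is the torus, so
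$l_v(f_v^\sharp)\neq0$.

Choose a non-zero decomposable $f\in\pi$ with components $f_v^\sharp$ at $S_1$. By weak
approximation, $G(F)G(\mA^{S_1})$ is dense in $G(\mA)$. After a translation outside $S_1$, we may
thus assume that $f(1)\ne0$. Some Fourier coefficient of $f$ along $[N]$, say of index $\xi_0$, is
then non-zero at $1$. By \eqref{e:fibre}, $\xi_0$ is conjugate to $\xi_v$ for $v\in S_1$. In
particular $E_0$ is a field.

Expanding this coefficient along the torus, which is compact modulo $Z$, we find $\Lambda_0$ with
$B_{\xi_0,\Lambda_0}(f)\neq0$. Apply \eqref{e:fibre} again. For some $m$ with $m\cdot\xi_v=\xi_0$,
the local component of this functional is non-zero on $\pi_v(m)f_v$. In the non-split case $f_v$ is
an eigenvector, and this gives (2).
\end{proof}

\subsection{Bounds at all places}

\begin{lemma}\label{l:moderate}
Let $\pi\subset\cA_D(\Pi)$ be irreducible, and let $v$ be any place.
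\begin{enumerate}
\item $\pi_v$ is moderate.
\item If $\alpha_v\not\equiv0$ on $\pi_v$ for some data with $F_v[\xi_v]$ split, then $\pi_v$ is
determined by $\Pi_v$ and $\omega_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $(\xi_0,\Lambda_0)$ from Lemma~\ref{l:approx} with $S_1$ empty. Proposition~\ref{p:global} uses
no local bounds, and it shows that $\pi$ has a non-zero lift to the corresponding group $H_3$. Let
$\sigma$ be an irreducible constituent of this lift. By Lemma~\ref{l:lift} and (U1), the Langlands
exponent of $\sigma_v$ is $(a_1,a_2,-a_2,-a_1)$ in unitary coordinates. In orthogonal coordinates it
is $(a_1+a_2,a_1-a_2,0)$.

For our dual pair, a non-tempered representation of $G^1(F_v)$ with Langlands exponent $(b_1,b_2)$
corresponds to one with exponent $(b_1,b_2,0)$. For finite $v$ with $D_v$ split, see
\cite[Appendix~C]{GI2}. For archimedean $v$, this is part of the explicit descriptions in
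\cite{AB,Pa2,LPTZ}.

Suppose that $v$ is finite and $D_v$ is a division algebra. A non-tempered representation embeds in
one induced from $\varrho|\Nrd|^{-a}$, with $\varrho$ unitary and $a>0$, and has exponent $(a,a)$. The
$N$-coinvariants of $\Omega$ are the test functions on the cone $\langle y,y\rangle=0$ in $V_3$. On the
quotient supported at $0$ the normalized exponent is $3/2$, which is not $-a$. The rest is induced from
the stabilizer of $xD$. Frobenius reciprocity therefore exhibits the lift as a quotient of a standard
module with exponent $(a,a,0)$, as claimed.

Thus $\pi_v$ is tempered or has exponent $(a_1+a_2,a_1-a_2)$. Now (1) follows from \eqref{e:bound}.

For (2), apply Lemma~\ref{l:approx} with $S_1=\{v\}$, so that $E_0$ splits at $v$. Then (U1) gives
$\sigma_v\simeq\Pi_v\boxtimes\omega_v$ on the split group $\mathrm{GSO}(6)$. This determines $\pi_v$,
by Howe duality for similitudes \cite[\S1]{Ro}, \cite{GT2}. Here we use that if $\sigma_v$ has two
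extensions to $\mathrm{GO}(6)$, at most one of them occurs in the correspondence \cite{SZ}.
\end{proof}

Lemmas~\ref{l:conv}, \ref{l:reg} and \ref{l:moderate}, together with \eqref{e:unram}, prove
Theorem~\ref{t:main}(1).

\section{Proof of Theorem~\ref{t:main}}

\subsection{The identity for regular $E$}
Let $E$ be regular. By Lemma~\ref{l:lift} and \S\ref{ss:acc}, Theorem~\ref{t:unitary} holds with the
same constant $C$ for the lifts of $\cA_D(\Pi)$ to $H_3$. Apply Proposition~\ref{p:transfer}(1) in case
(II). By \eqref{e:asai},
\[
\frac{\kappa C}{\delta^2}=\frac{L(1,\Pi^{\rm st}\otimes\chi_E)}{L(3,\chi_E)}\,C=2^{1-\ell_E}\cL .
\]
Hence, for \emph{all} $f,f'\in\cA_D(\Pi)$ and large $S$,
\begin{equation}\label{e:regular}
B_{\xi,\Lambda}(f)\overline{B_{\xi,\Lambda}(f')}=2^{1-\ell_E}\cL\;\alpha_S(c^+_{f,f'}).
\end{equation}
If $E$ is split, then $G^+=G$ and this is \eqref{e:goal}.

If $E$ is a field, put $Jf=(\chi_E\circ\lambda)f$. Since $G(F)G(\mA)^+$ is the kernel of
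$\chi_E\circ\lambda$, we have
\begin{equation}\label{e:J}
c^+_{f,f'}=c_{f,f'}+c_{Jf,f'}\qquad\text{on }G(F_S)^+ .
\end{equation}
If $E$ is good, then $Jf$ has parameter $\Pi\otimes\chi_E\not\simeq\Pi$, so the last term is zero.
Also $\ell_E=\ell$. This proves \eqref{e:goal} for good $E$, on the whole of $\cA_D(\Pi)$.

\subsection{Uniqueness}

\begin{proposition}\label{p:unique}
\begin{enumerate}
\item The space $\cA_D(\Pi)$ is multiplicity free.
\item Let $E$ be any quadratic field contained in $D$ and in $D'$. Let $\pi\subset\cA_D(\Pi)$ and
$\pi'\subset\cA_{D'}(\Pi)$ be irreducible. Suppose that the local periods for $(E,\Lambda)$ are non-zero
on both, at every place. Then $D\simeq D'$ and $\pi=\pi'$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a good field $E_0$, the identity \eqref{e:goal} has two consequences. First, the non-vanishing of a
period on an irreducible subspace depends only on its isomorphism class. Second, a period cannot be
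non-zero on two orthogonal irreducible subspaces, since $c_{f,f'}=0$ for vectors taken from them. With
Lemma~\ref{l:approx} this gives (1).

For (2), let $S_1$ be the finite set of places where $D$ or $D'$ ramifies, or where
$\pi_v\not\simeq\pi_v'$. By Lemma~\ref{l:moderate}(2), no place of $S_1$ splits in $E$. Apply
Lemma~\ref{l:approx} to $\pi$ and the data $(E_v,\Lambda_v)$ for $v\in S_1$. The resulting field $E_0$
embeds in $D'$.

By \eqref{e:goal} for $\pi$, the central value for $(E_0,\Lambda_0)$ is non-zero, and so are all the
local periods on $\pi$. The local periods on $\pi'$ are non-zero too. This holds outside $S_1$ because
$\pi'_v\simeq\pi_v$, and in $S_1$ by hypothesis. By \eqref{e:goal} for $\pi'$, its
$(E_0,\Lambda_0)$-Bessel period is non-zero.

Let $Y,Y'$ be the hermitian spaces over $E_0$ attached to $D,D'$. By Proposition~\ref{p:global}, the
successive lifts of $\pi$ and of $\pi'$ to $\UU_{2,2}$ have non-zero Whittaker periods. So both contain
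the representation $\Sigma$ of (U2). At each place, $\Sigma_v$ occurs in the theta correspondence with
only one hermitian space of rank four \cite{SZ,Pa1}. Hence $Y_v\simeq Y'_v$ for all $v$, and $D\simeq D'$
by \S\ref{ss:acc}. If $\pi\neq\pi'$, they are orthogonal by (1). This contradicts the second consequence above.
\end{proof}

\subsection{The case when $E$ is a regular field which is not good}\label{ss:selftwist}
Here $\Pi\simeq\Pi\otimes\chi_E$, $\ell=1$ and $\ell_E=2$. This case does occur, even for trivial $\omega$.
An example is the tensor product of a non-dihedral cuspidal representation of $\GL_2$ with a cuspidal
representation induced from $E$.

By \eqref{e:regular} and \eqref{e:J}, for $f,f'\in\pi$ we have
\begin{equation}\label{e:self}
B_{\xi,\Lambda}(f)\overline{B_{\xi,\Lambda}(f')}=\tfrac12\cL\;\alpha_S(c_{f+Jf,f'}).
\end{equation}
The function $c_{f+Jf,f'}$ is a matrix coefficient of $\pi$. So if $\cL=0$, or if some $\alpha_v$ vanishes
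on $\pi_v$, both terms in \eqref{e:goal} are zero. Assume that neither happens.

The character $\chi_E\circ\lambda$ is trivial on $R(\mA)$. So the local periods are also non-zero on
$J\pi\subset\cA_D(\Pi)$, and Proposition~\ref{p:unique} gives $J\pi=\pi$. The space of local Bessel
functionals has dimension one \cite{Yan1}. Hence $\alpha_S(c_{Jf,f'})=\epsilon\,\alpha_S(c_{f,f'})$ for a
sign $\epsilon$. We must show that $\epsilon=1$.

Since $L(1/2,\Psi)\neq0$, Yan's theorem \cite[Theorem~1.14]{Yan2} provides a quaternion algebra
$D'\supset E$ and an irreducible $\pi'\subset\cA_{D'}(\Pi)$ with non-zero $(E,\Lambda)$-Bessel period. That
theorem assumes that $\Pi$ is the transfer of a generic cuspidal representation, which holds by \cite{HS}.
By \eqref{e:self}, all local periods are non-zero on $\pi'$. Proposition~\ref{p:unique} gives $\pi'=\pi$.
Thus \eqref{e:self} does not vanish identically on $\pi$, and $\epsilon=1$. Now \eqref{e:self} is
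\eqref{e:goal}.

\subsection{The case when $E$ is not regular}
Put $K=F\times F$ if $\ell=2$. If $\ell=1$, then $E$ is a field and we put $K=E$. In both cases $\chi_K$ is
a summand of $\Pi^{\rm st}$, so $L(s,\Pi^{\rm st}\otimes\chi_K)$ has a pole at $s=1$. Such a pole implies
that $\pi|_{G^1}$ has a non-zero theta lift for some skew-hermitian module $V$ of rank two with discriminant
algebra $K$. This is \cite[Theorem~7.2.5]{KR} for split $D$, and \cite[\S10]{Ya2} otherwise. Scaling $V$
amounts to conjugating by an element of $G(F)$, so it preserves this property.

Suppose that some $V_v$ represents no non-zero multiple of $\xi$. Each constituent of $\pi_v|_{G^1}$ is a
quotient of the Weil representation for a multiple of $V_v$. So $\pi_v$ has no $(N,\psi_\xi)$-equivariant
functional, and both terms in \eqref{e:goal} vanish.

Otherwise $L=K\otimes E$ embeds in the algebra $\mathfrak B$ attached to $V$ at every place, hence globally.
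Consider the resulting maximal torus of $\SO(V)$. Its weights in the standard representation form two Galois
stable pairs, one of them with algebra $E$. So $V$ has an orthogonal summand $\langle\xi_1\rangle$ with
$F[\xi_1]\simeq E$. By the Skolem--Noether theorem and a scaling, we may assume that $V=V_2$ as in
\S\ref{ss:groups}.

The lift of $\pi$ to $H_2$ is cuspidal, since an earlier occurrence would contradict \eqref{e:bound}. By
adjointness, there is an irreducible cuspidal representation $\tau$ of $H_2$ whose lift is not orthogonal to
$\pi$. Regard $\tau$ as a representation of $\mathfrak B^\times$. The unramified correspondence \cite{HST,Ro}
and \eqref{e:bound} show that it has no one-dimensional factor, and that $\Pi$ is the automorphic induction
from $K$ of its Jacquet--Langlands transfer. The summands of $\Pi$ are distinct, and $\Pi$ is cuspidal when $K$
is a field. So $\tau$ is not isomorphic to its outer conjugate. Satake parameters give
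\begin{equation}\label{e:factor}
\begin{gathered}
L(s,\Psi)=L(s,\tau_L\otimes(\Lambda\circ\mathrm N_{L/E})^{-1}),\\
L(s,\pi,\Ad)=L(s,\tau,\Ad)L(s,\tau,\mathrm{std}).
\end{gathered}
\end{equation}
In particular $L(s,\tau,\mathrm{std})$ is holomorphic and non-zero at $s=1$. A non-zero lift of $\tau$ to
$\mathrm{SL}_2$ would produce a pole there, so the lift of $\tau$ to $G^+$ is cuspidal. The exponents of cuspidal
representations of $\GL_2$ are less than $1/4$ by \cite{GJ}, so $\tau$ is moderate at every place.

Waldspurger's formula \cite[Proposition~7]{Wa} over $K$ states, in our normalization, that $\cD_{C_1}=0$ on
$\tau$, where
\[
C_1=\frac{\zeta_K(2)\,L(1/2,\Psi)}{L(1,\tau,\Ad)\,L(1,\chi_E)^2L(1,\chi_{E'})^2}.
\]
When $L/K$ is split, this is Hecke's integral together with the inner product of the Kirillov model. By
\eqref{e:factor} we have $\delta^2C_1/\kappa=\cL/2$.

Let $\mathcal V$ be the span of the lifts of $\tau$, extended to $G(\mA)$ by left $G(F)$-invariance and by zero.
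Proposition~\ref{p:transfer}(2) gives
\[
B_{\xi,\Lambda}(f)\overline{B_{\xi,\Lambda}(f')}=\tfrac12\cL\;\alpha_S(c^+_{f,f'})
\qquad(f,f'\in\mathcal V).
\]
The index of $G(F)G(\mA)^+$ in $G(\mA)$ is $1$ for split $K$ and $2$ for $K=E$. Thus
$c^+_{f,f'}=2^{2-\ell}c_{f,f'}$ on $G(F_S)^+$, and \eqref{e:goal} holds on $\mathcal V$.

The space $\mathcal V$ is stable under $G(\mA)^+$. Suppose that $g\in G(\mA)$ has a component
$g_v\notin G(F_v)^+$. Then $V_v$ scaled by $\lambda(g_v)$ does not represent $\xi$. For split $K$ it is definite
of the wrong sign, and for $K=E$ this follows from Witt cancellation. Hence both terms in \eqref{e:goal} vanish
as soon as one of the two forms lies in $g\mathcal V$. So \eqref{e:goal} holds on the $G(\mA)$-span of
$\mathcal V$.

This span is cuspidal and is not orthogonal to $\pi$. By Proposition~\ref{p:unique}(1) it contains the vectors of
$\pi$ which are finite under a maximal compact subgroup. By continuity \eqref{e:goal} holds on $\pi$. This
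completes the proof of Theorem~\ref{t:main}. \qed

\medskip
Corollary~\ref{c:gp} follows from Theorem~\ref{t:main}, Proposition~\ref{p:unique} and
\cite[Theorem~1.14]{Yan2}.

\section{Generalized B\"ocherer conjecture}

\begin{proof}[Proof of Corollary~\ref{c:boecherer}]
The representation $\pi$ generated by a non-CAP newform has a generic parameter by \cite{Ar}. So
Theorem~\ref{t:main} applies in place of \cite[Theorem~1.2]{FM}. It remains to see that the normalized local
periods have the values used in the proof of \cite[Theorem~8.1]{FM}.

The real component is a limit of discrete series, hence tempered, and nothing changes there. Let $\pi_p$ be
non-tempered. It is unitary, it has a vector fixed by the Siegel parahoric subgroup, and its exponent satisfies
\eqref{e:bound} by the proof of Lemma~\ref{l:moderate}. By \cite[Tables~A.2 and A.15]{RS}, it is of type I if $p$
does not divide the level, and of type IIa otherwise.

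In both cases $\pi_p$ is fully induced, and the relevant space of fixed vectors is one-dimensional. By
\S\ref{ss:local}, $\alpha_p^\natural$ of the normalized matrix coefficient is holomorphic in the inducing
parameter on the range \eqref{e:bound}. For tempered parameters it is the constant computed in \cite{DPSS}. Hence
it has the same value at $\pi_p$.
\end{proof}

\end{document}
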